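\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}

\title[Diagonally split toric varieties]{A characterization of diagonally split toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete toric variety $X$ is diagonally split if and only if the configuration of its primitive ray generators is $2$-regular and avoids a single obstruction of rank two. In every dimension, the set of $q$ at which $X$ is diagonally split is empty, or consists of all odd $q$, or consists of all $q$. We also determine, for every $m$, when $X^m$ is split compatibly with the union of its subdiagonals. For $m=3$ the answer is given by unimodularity and five excluded configurations. For $m\geq 4$, only products of projective spaces occur.
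\end{abstract}

\maketitle

\section{Introduction}

For each integer $q\geq 2$, the $q$th power map of the torus extends to an endomorphism $F$ of any toric variety $X$, and a \emph{splitting at $q$} is an $\mathcal{O}_X$-linear left inverse to $\mathcal{O}_X\to F_*\mathcal{O}_X$. One calls $X$ \emph{diagonally split at $q$} when some such splitting of $X\times X$ preserves the ideal of the diagonal $\Delta$. For a single $q$, this already forces all ample line bundles on $X$ to be normally generated \cite{BK,Payne}. We work over $\Z$, as in \cite{Payne}. Everything below also holds over a field whose characteristic divides $q$, and so applies to Frobenius splittings in the usual sense.

Throughout, $N$ and $M$ are dual lattices of rank $n$, and $X$ is the toric variety of a complete fan $\Sigma$ in $N_\R$, with set of primitive ray generators $\Sigma(1)$. By a \emph{configuration} we mean a finite set $A\subset N\smallsetminus\{0\}$ that spans $N_\R$. Its vectors need not be primitive. We say that $A$ is \emph{split at $q$} if
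\[
\F_A=\{u\in M_\R \mid |\<u,v\>|<1 \text{ for all } v\in A\}
\]
meets every coset of $M$ in $\frac1qM$. Payne proved that $X$ is diagonally split at $q$ exactly when $\Sigma(1)$ is split at $q$ \cite[Theorem~1.2]{Payne}.

A configuration is \emph{$d$-regular} if $d$ annihilates $N/\<v_1,\dots,v_n\>$ for all linearly independent $v_1,\dots,v_n\in A$ \cite{AK}, and \emph{unimodular} if it is $1$-regular. It is \emph{binet} if, in some basis for $N$, all of its vectors have $\ell^1$-norm at most $2$.

Chou, Hering, Payne, Tramel, and Whitney \cite{CHPTW} showed that unimodularity of $\Sigma(1)$ is sufficient for a diagonal splitting at any $q$, and necessary when $q$ is even. For odd $q$, they showed that being $2$-regular is necessary and being binet is sufficient. These two conditions agree for surfaces. They also showed that $2$-regularity is not sufficient in dimension $4$, and left open whether it is sufficient in dimension $3$.

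Our main result is a necessary and sufficient condition in all dimensions. If $W\subset N_\R$ is spanned by a subset of $A$, the \emph{contraction} $A/W$ is the set of nonzero images of elements of $A$ in the lattice $N/(N\cap W)$. A \emph{doubled triangle} in a lattice of rank $2$ consists of three vectors that are equal, up to signs, to $2e_1$, $2e_2$, and $2e_1+2e_2$, for some basis $e_1,e_2$.

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $X$ is diagonally split at some $q\geq 2$.
\item $X$ is diagonally split at every odd $q\geq 3$.
\item $\Sigma(1)$ is $2$-regular, and none of its contractions of rank $2$ contains a doubled triangle.
\item Every contraction of $\Sigma(1)$ of rank at most $2$ is binet.
\end{enumerate}
\end{thm}

Together with the results of \cite{CHPTW} for even $q$, this extends the trichotomy found there for surfaces to arbitrary dimension.

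\begin{cor}
The set of $q\geq2$ at which $X$ is diagonally split is
\begin{enumerate}
\item the set of all $q$, if $\Sigma(1)$ is unimodular;
\item the set of odd $q$, if $\Sigma(1)$ satisfies Theorem~\ref{thm:main}(3) and is not unimodular;
\item empty, otherwise.
\end{enumerate}
\end{cor}

\begin{remark}
In particular, it is enough to test $q=2$ and $q=3$, and failure is always witnessed by at most $n+1$ rays. We do not know whether condition (3) of Theorem~\ref{thm:main} can be tested in polynomial time when $n$ is part of the input.
\end{remark}

The question about threefolds has the following answer.

\begin{thm}\label{thm:dim3}
Let $\dim(X)=3$. Then $\Sigma(1)$ is $2$-regular and $X$ is not diagonally split at any $q$ if and only if, in some coordinates, $\Sigma(1)\cup-\Sigma(1)$ consists of the eight vectors $(\pm1,\pm1,\pm1)$ and a subset of $\{\pm e_1,\pm e_2,\pm e_3\}$.
\end{thm}

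\noindent The blowup of $(\PP^1)^3$ at its eight torus fixed points is a smooth projective example.

Contractions also control the analogous problem for higher products. We say that $X$ is \emph{$m$-split at $q$} if $X^m$ has a splitting at $q$ compatible with the union of the subdiagonals $\Delta_i=X^{i-1}\times\Delta\times X^{m-i-1}$, for $1\leq i<m$. Section rings of ample line bundles are quadratic if $X$ is $3$-split, and Koszul if $X$ is $m$-split for all $m$ \cite[Section~2]{Payne}. Linear equations for these splittings are given in \cite[Section~7]{CHPTW}, along with a diagonally split fourfold that is not $3$-split. We determine when the equations have a solution.

\begin{thm}\label{thm:m=4}
Let $m\geq 4$ and $q\geq 2$. Then $X$ is $m$-split at $q$ if and only if $X$ is a product of projective spaces.
\end{thm}

\begin{thm}\label{thm:m=3}
Let $q\geq 2$. Then $X$ is $3$-split at $q$ if and only if $\Sigma(1)$ is unimodular, no contraction of rank $2$ contains
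\[
B_1=\{\pm x,\ \pm z,\ \pm(z-x)\}
\]
for a basis $x,z$, and no contraction of rank $3$ contains one of
\begin{align*}
B_2&=\{-z,\ x,\ z-x,\ y,\ z-y,\ x-y\},\\
B_3&=\{-z,\ \pm x,\ z-x,\ \pm y,\ z-y\},\\
B_4&=\{\pm z,\ \pm x,\ z-x,\ y,\ z-y\},\\
B_5&=\{\pm z,\ \pm x,\ z-x,\ y-x,\ z-y\}
\end{align*}
for a basis $x,y,z$.
\end{thm}

\noindent For instance, the $3$-split toric surfaces are the smooth del Pezzo surfaces of degree at least $7$. The proof describes all $3$-split toric varieties explicitly, and shows that their rays lie in a root system of type $A$. For such varieties, Koszulness is already known by \cite{BGT}.

Payne's criterion has been extended in other directions, to varieties with a diagonalizable group action in \cite{AIS} and to Cartier algebras of affine toric varieties in \cite{Smolkin,PST}. The higher products in \cite{PST} are split compatibly with the small diagonal, which is a different condition from ours.

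\section{Contractions and 2-regularity}

We begin with the necessity of condition (3) in Theorem~\ref{thm:main}. The lattice dual to $N/(N\cap W)$ is $M\cap W^\perp$, and a contraction of a contraction of $A$ is again a contraction of $A$.

\begin{lem}\label{lem:rank1}
A configuration is $d$-regular if and only if each of its contractions of rank $1$, viewed as a subset of $\Z$, consists of divisors of $d$. In particular, $d$-regularity passes to contractions.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_n\in A$ be independent, with dual basis $u_1,\dots,u_n$ in $M_\R$. Then $d$ annihilates $N/\<v_1,\dots,v_n\>$ if and only if $du_i\in M$ for all $i$. Let $d_i\in\Z$ be the image of $v_i$ when the other $n-1$ vectors are contracted. Then $d_iu_i$ is a primitive vector of $M$, so $du_i\in M$ exactly when $d_i$ divides $d$. Every element of a contraction of rank $1$ arises as some $d_i$.
\end{proof}

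The next lemma is a coordinate-free form of \cite[Lemma~3.2]{CHPTW}.

\begin{lem}\label{lem:contract}
If $A$ is split at $q$, then so is every contraction $A/W$.
\end{lem}

\begin{proof}
Let $a\in\frac1q(M\cap W^\perp)$, and choose $u\in M$ with $a+u\in\F_A$. For $v\in A\cap W$, the integer $\<u,v\>=\<a+u,v\>$ lies in $(-1,1)$. Hence $u\in W^\perp$, and $a+u\in\F_{A/W}$.
\end{proof}

Call a configuration \emph{admissible} if it is $2$-regular and none of its contractions of rank $2$ contains a doubled triangle. Contractions of admissible configurations are admissible.

\begin{prop}\label{prop:necessary}
If $A$ is split at some $q\geq 2$, then $A$ is admissible.
\end{prop}

\begin{proof}
All contractions of $A$ are split at $q$. The distance from $\lfloor q/2\rfloor/q$ to $\Z$ is at least $1/3$, so those of rank $1$ are contained in $\{\pm1,\pm2\}$, and $A$ is $2$-regular.

It remains to see that a doubled triangle is not split at $q$. Its polytope is given by $|u_1|,|u_2|,|u_1+u_2|<\frac12$. For even $q$, it misses the coset of $(\frac12,0)$. For odd $q$, the point $(\frac{q-1}{2q},\frac1q)$ is the only one in its coset that satisfies the first two inequalities, and it violates the third.
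\end{proof}

\section{A converse theorem for odd $q$}

Admissibility forces the imprimitive vectors to lie on coordinate axes.

\begin{lem}\label{lem:axes}
If $A$ is admissible, then $N$ has a basis $e_1,\dots,e_n$ such that every imprimitive vector of $A$ is one of $\pm2e_1,\dots,\pm2e_n$.
\end{lem}

\begin{proof}
Every vector of $A$ survives in some contraction of rank $1$, so by Lemma~\ref{lem:rank1} every imprimitive one is twice a primitive vector. Let $v_1=2e_1,\dots,v_r=2e_r$ be a maximal independent set of imprimitive vectors of $A$. Extend it to a basis $v_1,\dots,v_n\in A$ for $N_\R$, with dual basis $u_1,\dots,u_n$. The vectors $f_i=2u_i$ lie in $M$, and $\<f_i,e_j\>=\delta_{ij}$ for $i,j\leq r$. Hence $e_1,\dots,e_r$ is part of a basis for $N$.

Any imprimitive $v\in A$ now has the form $2\sum_{i\leq r}\lambda_ie_i$, with $\lambda_i\in\Z$. Contracting all $v_j$ with $j\neq i$ sends $v$ to $2\lambda_i$, so $|\lambda_i|\leq1$. Suppose two coefficients $\lambda_i$ and $\lambda_j$ are nonzero. The contraction of the other $n-2$ basis vectors is given by the surjection $(f_i,f_j)\colon N\to\Z^2$. It sends $v_i,v_j,v$ to $(2,0)$, $(0,2)$, $(\pm2,\pm2)$, which is a doubled triangle. Therefore $v=\pm2e_i$ for some $i$.
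\end{proof}

For $a\in M_\R$, we use the polytope
\[
C(a)=\{u\in M_\R\mid \lfloor\<a,v\>\rfloor\leq\<u,v\>\leq\lceil\<a,v\>\rceil\text{ for all }v\in A\}
\]
from the unimodular case \cite[Section~2]{CHPTW}. If $u\in C(a)$, then $a-u\in\F_A$. Here the vertices of $C(a)$ need not be integral, and we find a lattice point by passing to facets. Compare the theorem of Veselov and Chirkov \cite{VC}, that a full-dimensional polyhedron defined by integral inequalities contains a lattice point when the constraint matrix has full column rank and maximal minors at most $2$ in absolute value. Call $a$ \emph{odd} if $qa\in M$ for some odd $q$.

\begin{prop}\label{prop:round}
If $A$ is admissible and $a$ is odd, then $C(a)$ contains a point of $M$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

First suppose $\<a,v\>\in\Z$ for some $v\in A$. Then $v$ is $w$ or $2w$ with $w$ primitive, and $\<a,w\>\in\Z$ because $a$ is odd. After translating by a lattice point, we may assume $a\in w^\perp$. Now $C(a)$ is the polytope attached to $a$ by the admissible configuration $A/\R w$, and induction applies.

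Otherwise, $a$ is an interior point of $C(a)$. Suppose some facet of $C(a)$ lies in a hyperplane $\<u,v\>=j$, with $j\in\Z$ and $v\in A$ primitive. This hyperplane contains a lattice point, so its odd points are dense in it, and the facet contains an odd point $a'$. Then $C(a')\subset C(a)$, and $C(a')$ contains a lattice point by the first case.

In the remaining case, $C(a)$ is cut out by the inequalities coming from imprimitive vectors alone. In the coordinates of Lemma~\ref{lem:axes}, these have the form $\lfloor2a_i\rfloor\leq2u_i\leq\lceil2a_i\rceil$. They all hold when each $u_i$ is the integer nearest to $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:necessary} shows that (1) implies (3), Proposition~\ref{prop:round} shows that (3) implies (2), and (2) clearly implies (1).

If $A$ is binet, then $\F_A$ contains an open unit cube centered at $0$, so $A$ is split at $3$ and hence admissible. By Lemma~\ref{lem:rank1}, admissibility is a condition on contractions of rank at most $2$. So (4) implies (3).

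Finally, we show that an admissible $A$ of rank $2$ is binet, the case of rank $1$ being clear. Choose $v_1,v_2\in A$ with $d=|\det(v_1,v_2)|$ maximal. Then $d\in\{1,2,4\}$, and every vector of $A$ is $sv_1+tv_2$ with $|s|,|t|\leq1$. This shows that $A$ is binet if $d=1$, or if $v_1,v_2$ are $e_1\pm e_2$ for some basis.

The other possibility with $d=2$ is $\{v_1,v_2\}=\{2e_1,e_2\}$. Up to sign, the vectors of $A$ are then among $(1,0)$, $(2,0)$, and $(j,1)$, and the values of $j$ that occur differ by at most $2$. A shear moves these values into $\{-1,0,1\}$.

If $d=4$, then by $2$-regularity any pair in $A$ of determinant $\pm4$ is twice a basis. So $v_i=2e_i$, and any vector of $A$ with a coordinate $\pm2$ is divisible by $2$. Since $(\pm2,\pm2)$ is excluded, $A$ is binet.
\end{proof}

\begin{ex}
The $4$-dimensional configuration of \cite[Example~6.3]{CHPTW} contains $e_3+e_4$ and $e_1+e_2-e_3$. Contracting these sends its vectors $e_1-e_2+e_3$, $-e_1+e_2+e_3$, and $e_3-e_4$ to the doubled triangle $2e_1$, $2e_2$, $2e_1+2e_2$.
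\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:dim3}]
Let $A=\Sigma(1)\cup-\Sigma(1)$. By Lemma~\ref{lem:rank1}, $A$ is $2$-regular if and only if the primitive normal to each plane spanned by vectors of $A$ takes values in $[-2,2]$ on $A$. For the configurations in the statement, these normals are among $f_i$ and $f_i\pm f_j$, up to sign, where $f_1,f_2,f_3$ is the dual basis. So they are $2$-regular. Contracting $(1,1,1)$ produces a doubled triangle.

Conversely, suppose $A$ is $2$-regular and not admissible. There are $v_0,\dots,v_3\in A$ such that the images of $v_1,v_2,v_3$ in $N/\Z v_0$ form a doubled triangle with sum zero. Each $v_i$ is primitive, so $v_i\equiv v_0$ mod $2N$, and $v_1+v_2+v_3=jv_0$ with $j$ odd. Since $|\det(v_1,v_2,v_3)|=4|j|$ is a power of $2$, we may choose the sign of $v_0$ so that $j=-1$. The vectors $e_i=(v_0+v_i)/2$ then form a basis for $N$, in which $\pm v_0,\dots,\pm v_3$ are the vectors $(\pm1,\pm1,\pm1)$.

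Pairing with $f_i\pm f_j$ shows that all other vectors of $A$, being primitive, have coordinates in $\{-1,0,1\}$. By symmetry, it remains to exclude $(1,1,0)$. The plane that it spans with $(1,-1,1)$ has normal $(1,-1,-2)$, whose value on $(1,-1,-1)$ is $4$.
\end{proof}

\section{Compatibly split subdiagonals}

For the rest of the paper, fix $q\geq2$ and let $k$ be the base ring. A \emph{class} is a coset of $M$ in $\frac1qM$. All configurations $A$ will be \emph{complete}, meaning that they positively span $N_\R$. Then
\[
P=\{u\in M_\R\mid\<u,v\><1\text{ for all }v\in A\}
\]
is bounded, $P\cap M=\{0\}$, and $\F_A=P\cap-P$. An \emph{$m$-weight} for $A$ is a function $g\colon(\frac1qM)^{m-1}\to k$ such that
\begin{enumerate}
\item[(W1)] $g(0,\dots,0)=1$;
\item[(W2)] $g(b_1,\dots,b_{m-1})=0$ unless $b_i-b_{i-1}\in P$ for $1\leq i\leq m$, where $b_0=b_m=0$;
\item[(W3)] the sum of $g$ as one variable runs over a class, with the other variables fixed, does not depend on the class.
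\end{enumerate}
Thus a $2$-weight is a function supported in $\F_A$ that sums to $1$ on every class.

\begin{lem}
The variety $X$ is $m$-split at $q$ if and only if $\Sigma(1)$ has an $m$-weight.
\end{lem}

\begin{proof}
Splittings of $X^m$ correspond to functions $\gamma\colon(\frac1qM)^m\to k$ supported in $P^m$ with $\gamma(0)=1$; see \cite[Section~4]{Payne}, where the opposite sign convention is used. Let $L_i\subset M^m$ consist of the tuples with sum zero that vanish outside positions $i$ and $i+1$. By \cite[Theorem~7.3]{CHPTW}, the splitting is compatible with $\bigcup\Delta_i$ if and only if, for each $i$, the sums of $\gamma$ over any two cosets of $L_i$ in the same coset of $\frac1qL_i$ agree. These conditions still hold if we set $\gamma(a_1,\dots,a_m)=0$ whenever $\sum a_i\neq0$. In the variables $b_i=a_1+\dots+a_i$, they then become (W3).
\end{proof}

A \emph{minor} of $A$ is a complete configuration contained in a contraction of $A$, in the lattice of that contraction.

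\begin{lem}\label{lem:operations}
Let $g$ be an $m$-weight for $A$, with $m\geq3$.
\begin{enumerate}
\item Summing any one variable over any class gives the same function of $m-2$ variables. This function, the \emph{marginal} of $g$, is an $(m-1)$-weight.
\item The \emph{reversal} $g(-b_{m-1},\dots,-b_1)$ is an $m$-weight.
\item The restriction of $g$ to $W^\perp$ is an $m$-weight for $A/W$, and for any minor contained in $A/W$.
\item The product of $m$-weights for $A$ and $A'$ is an $m$-weight for their direct sum.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P\cap M=\{0\}$, the sum over $b_i$ equals the value of $g$ at $b_i=b_{i-1}$, and also its value at $b_i=b_{i+1}$. So the $i$th and $(i+1)$st sums are both obtained by repeating the $i$th argument, and (1) follows.

For (3), suppose $b_{i-1},b_{i+1}\in W^\perp$ and the class of $b_i$ meets $W^\perp$. If $g$ is nonzero at this point, then $\<b_i,v\>$ is an integer in $(-1,1)$ for all $v\in A\cap W$, so $b_i\in W^\perp$. Hence (W3) survives restriction. The other assertions are immediate.
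\end{proof}

\begin{prop}\label{prop:unimodular}
If $A$ has a $3$-weight, then $A$ is unimodular.
\end{prop}

\begin{proof}
Otherwise, by Lemmas~\ref{lem:rank1} and~\ref{lem:operations}, there is a $3$-weight $g$ for a configuration in $\Z$ containing an integer $d\geq2$. Its marginal $\mu$ is supported in $(-\frac12,\frac12)$. So $q$ is odd, and $\mu(b)=1$ for $b=-\frac{q-1}{2q}$. Every class therefore contains some $b'$ with $g(b,b')\neq0$. By (W2) we have $-\frac12<b'<b+\frac12=\frac1{2q}$, and this interval misses the class of $\frac1q$.
\end{proof}

\section{Four or more factors}

Among unimodular configurations, the only obstruction comes from the blowup of $\PP^2$ at a point.

\begin{prop}\label{prop:F1}
The configuration $\{e_1,e_2,\pm(e_1+e_2)\}$ in $\Z^2$ has no $4$-weight.
\end{prop}

\begin{proof}
Let $g$ be a $4$-weight, let $h$ be its marginal, and let $\mu$ be the marginal of $h$. Write $s(u)=u_1+u_2$. Fix $t\in\frac1q\Z$ with $0<t<1$, and put $\delta=(t,0)$ and $\delta'=(0,t)$. Each of these is the only point of $P$ in its class at which $s=t$.

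Fix $b$, and consider the terms $g(b,b_2,b_3)$ with $b_2\equiv b+\delta$ and $b_3\equiv b+\delta'$ mod $M$. In a nonzero term, $s(b_3-b_2)$ is an integer in $(-1,1)$, so $s(b_2)=s(b_3)$. Add up the terms in which this common value is $s(b)+t$. Summing first over $b_3$, or first over $b_2$, gives
\[
h(b,b+\delta)=h(b,b+\delta').
\]
The same identity for the reversal says that $h(b-\delta,b)=h(b-\delta',b)$. Together, they show that $b\mapsto h(b,b+\delta)$ is invariant under translation by $\delta'-\delta$. This function has finite support, so it vanishes. Thus $\mu(\delta)=h(0,\delta)=0$ and $\mu(-\delta)=h(-\delta,0)=0$, for every $t$. Then $\mu$ vanishes on the class of $(\frac1q,0)$, a contradiction.
\end{proof}

For Frobenius splittings, the next statement is a case of the known splitting of powers of flag varieties \cite{IM,BK}. We give a proof over $\Z$ for all $q$, using sorted monomials as in \cite[Chapter~14]{Sturmfels}.

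\begin{prop}\label{prop:Pn}
Projective space is $m$-split at $q$ for all $m$.
\end{prop}

\begin{proof}
Identify $M$ with the vectors in $\Z^{n+1}$ of coordinate sum zero, so that $P$ is given by $u_j<1$ for all $j$. We use the variables $a_i=b_i-b_{i-1}$, whose sum is zero. Starting from $g_1(0)=1$, it suffices to construct integer valued functions $g_m$, supported in $P^m$, such that for every $i$ and every class $c$,
\begin{equation}\label{eq:merge}
\sum_{a_i\in c,\ a_i+a_{i+1}=a}g_m(\dots,a_i,a_{i+1},\dots)=g_{m-1}(\dots,a,\dots).
\end{equation}
We may treat each sequence of classes $c_1,\dots,c_m$ with sum zero separately. If some $c_j$ is zero, then $a_j=0$ on the support, and we define $g_m$ by omitting $a_j$ and applying $g_{m-1}$. Then \eqref{eq:merge} follows from the same identity for $g_{m-1}$.

Suppose all $c_i$ are nonzero. Let $t_i\in[0,1)^{n+1}$ be the fractional part of $c_i$, let $d_i>0$ be its coordinate sum, and put $w=\sum t_i$. The points of $c_i\cap P$ are $t_i-\alpha$, where $x^\alpha$ is a monomial of degree $d_i$. So the possible arguments of $g_m$ are the factorizations of $x^w$ into monomials of degrees $d_1,\dots,d_m$.

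For $I\subset\{1,\dots,m-1\}$, let $S_I$ be the set of factorizations of $x^w$ for the degree sequence in which positions $i$ and $i+1$ are merged for all $i\in I$. Multiplying adjacent factors, with the usual signs, makes $C^r=\bigoplus_{|I|=r}\Z S_I$ a cochain complex. The right hand sides of \eqref{eq:merge} define an element of $C^1$, because a point of $(c_i+c_{i+1})\cap P$ is at most $t_i+t_{i+1}$ in each coordinate. This element is a cocycle, by \eqref{eq:merge} for $g_{m-1}$. So it is enough to show that $H^1(C^\bullet)=0$.

Write each monomial as a weakly increasing word in $0,\dots,n$, and concatenate the factors. Then $S_I$ is the set of words in $S_\varnothing$ with no descent at position $d_1+\dots+d_i$ for any $i\in I$. The map $S_I\to S_{I\cup\{i\}}$ fixes the words that lie in $S_{I\cup\{i\}}$ and makes the others lexicographically smaller. Filter $C^\bullet$ by lexicographic order. The graded piece for a word is the augmented cochain complex of the simplex on those $i$ at which it has no descent. This has no cohomology in positive degrees, so neither does $C^\bullet$.
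\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m=4}]
Products of projective spaces are $m$-split, by Proposition~\ref{prop:Pn} and Lemma~\ref{lem:operations}. Conversely, if $X$ is $m$-split, then $A=\Sigma(1)$ has a $4$-weight and is unimodular. Each circuit of $A$, that is, each minimal dependent subset, thus supports a relation with coefficients $\pm1$.

Suppose one of these relations has coefficients of both signs. It has at least three terms. Keep three of them, not all of the same sign, contract the rest, and contract further vectors until the rank is $2$. The result contains a basis $v_1,v_2$ and the vector $v_1+v_2$. By unimodularity it contains nothing else except negatives of these, and by completeness it contains either $-v_1-v_2$, or both $-v_1$ and $-v_2$. So it contains $\{v_1,v_2,\pm(v_1+v_2)\}$ or $\{v_1+v_2,-v_1,\pm v_2\}$, contrary to Proposition~\ref{prop:F1}.

Hence every circuit sums to zero. Two distinct circuits $C$ and $C'$ must then be disjoint. Indeed, the difference of their relations is a sum of circuit relations whose signs agree with it, and each of these is supported in $C\smallsetminus C'$ or in $C'\smallsetminus C$. It follows that $A$ is the direct sum of its circuits, which is the configuration of a product of projective spaces. Each cone of $\Sigma$ omits a vector from each circuit, so it is a cone of the product fan. Since $\Sigma$ is complete, the two fans are equal.
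\end{proof}

\section{Obstructions for three factors}

Let $g$ be a $3$-weight with marginal $\mu$, and regard elements of $N$ as functions on $M_\R$. The \emph{distribution} of a tuple $(v_1,\dots,v_r)$ on a class $c$ is the pushforward of $\mu|_c$ by this tuple of functions. Call the tuple \emph{autonomous} if its distribution depends only on the values of $v_1,\dots,v_r$ on $c$, modulo $\Z$.

\begin{lem}\label{lem:autonomous}
If a subspace $W$ is positively spanned by $A\cap W$, then any basis for $N\cap W$ is autonomous.
\end{lem}

\begin{proof}
Suppose $c'-c$ is integral on $N\cap W$. If $b\in c$, $b'\in c'$, and $g(b,b')\neq0$, then $b'-b$ is nonpositive on $A\cap W$, so it vanishes on $W$. The two projections of $g|_{c\times c'}$ are $\mu|_c$ and $\mu|_{c'}$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:obstructions}
None of $B_1,\dots,B_5$ has a $3$-weight.
\end{prop}

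\begin{proof}
In each case, suppose that $g$ is a $3$-weight with marginal $\mu$.

\emph{The configuration $B_1$.} Each $v\in\{x,z,z-x\}$ is autonomous. So for $t\in\frac1q\Z$ we may define
\[
f_v(t)=\sum_{b\in c}\mu(b)\,(\<b,v\>-t)\in k,
\]
where $c$ is any class on which $v\equiv t$. Then $f_v(0)=0$, $f_v(1)=-1$, and $f_x(s)+f_{z-x}(t)=f_z(s+t)$. Hence the three functions are equal and additive, and $qf_z(\frac1q)=-1$. This is impossible, since $q$ is not a unit in $k$.

\emph{The configuration $B_2$.} The pairs $(x,z)$ and $(y,z)$ are autonomous, so the distributions of each define a function on $(\frac1q\Z)^2$. These are the same function $\nu$, because on a class where $x\equiv y$, the support of $\mu$ lies in $\{x=y\}$. Now compute $\nu$ on the classes where $y$, $z-y$, or $x$ is integral. We find that $\nu$ is the marginal of a $3$-weight for each of $B_2/\R y$ and $B_2/\R(z-y)$, in the coordinates $(x,z)$, and for $B_2/\R x$, in the coordinates $(y,z)$. These contractions contain $\pm z$, $\pm(z-x)$, and $\pm y$, respectively. So $\nu$ is a $2$-weight for $B_1$ for which both coordinates and their difference are autonomous, and the preceding argument applies.

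\emph{The configuration $B_3$.} We first show that $|z-x-y|<1$ on the support of $\mu$. Put $(v_1,v_2,v_3,v_4)=(z-x,-y,z-y,-x)$, so that
\[
v_1+v_2=v_3+v_4=z-x-y.
\]
Let $\mu(b)\neq0$, and put $\beta_i=-\<b,v_i\><1$. By reversal, it is enough to exclude $\beta_1+\beta_2\geq1$. In that case all $\beta_i$ lie in $(0,1)$. Since $v_1,v_2,v_4$ is a basis, there is a class on which $(v_1,\dots,v_4)\equiv(\beta_1,1-\beta_1,0,0)$, and it contains some $a$ with $g(b,b+a)\neq0$. By (W2), $\beta_i-1<\<a,v_i\><1$. So the four values of $a$ are exactly $\beta_1,1-\beta_1,0,0$, contradicting the relation above.

The pairs $(x,y)$, $(x,z)$, and $(y,z)$ are autonomous. Consider the distribution of $(x,y)$ on classes where $x\equiv y\equiv t$. Taking $z\equiv t$ shows that it is supported on $x=y$, and taking $z\equiv0$ shows that it is supported on $|x+y|<1$. So it is concentrated at one point, with $|x|<\frac12$. In particular, $q$ is odd.

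Take $t=\frac{q-1}{2q}$. On the class of $(t,t,2t)$, the support of $\mu$ lies in $\{z=x+y\}$, so the distribution of $z$ is concentrated at $2t>\frac12$. Changing the class of $y$ and then that of $x$, we see that $z$ has the same distribution on the class of $(2t,2t,2t)$. There $z=x$ on the support, so this distribution is concentrated in $(-\frac12,\frac12)$, a contradiction.

\emph{The configurations $B_4$ and $B_5$.} Let $t=\frac1q$, let $b=(s,r,0)\in\frac1qM$ with $0<s<1$, and let $\delta$ be $(0,0,t)$ or $(0,t,t)$. In either case, $\delta$ is the only point of $P$ in its class with $z=t$.

If $g(b,b')\neq0$ and $b'\equiv b+\delta$, then $x(b')=s$ and $s-1<z(b')<1$. So $z(b')=t$, and $b'=b+\delta$. If $g(b'',b+\delta)\neq0$ and $b''\equiv b$, then $t-1<z(b'')<1$. So $z(b'')=0$, and $b''=b$. Therefore $\mu(b)=g(b,b+\delta)=\mu(b+\delta)$. Using both choices of $\delta$, we get
\[
\mu(s,r,0)=\mu(s,r+t,t)=\mu(s,r+t,0).
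\]
Since $\mu$ has finite support, $\mu(s,r,0)=0$. By reversal, the same holds for $-1<s<0$. Then $\mu$ vanishes on the class of $(t,0,0)$, a contradiction.
\end{proof}

\section{A converse theorem for three factors}

We first describe the unimodular configurations that avoid $B_1,\dots,B_5$, and then construct weights for them.

Given a basis $x_1,\dots,x_r$, a \emph{ladder} is a configuration consisting of the \emph{rungs} $x_j-x_{j+1}$ for $1\leq j<r$, the vectors $\pm x_1$ and $\pm x_r$, and any subset of the other vectors $\pm x_j$. A \emph{network} is a directed graph without repeated arcs, with a source and a sink, that is built from single arcs by series and parallel composition. To \emph{replace} $v\in A$ by a network, enlarge $N$ by a basis vector $p_i$ for each internal vertex, put $p_{\mathrm{source}}=0$ and $p_{\mathrm{sink}}=v$, remove $v$, and add the vector $p_j-p_i$ for each arc $i\to j$.

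We use the following standard facts \cite[Chapters~8, 10, and 12]{Oxley}. The matroid of a unimodular configuration is regular, and it determines the configuration up to a lattice isomorphism and the signs of the vectors. A connected regular matroid of rank at least $2$ with no $M(K_4)$ minor is graphic. It is a $2$-sum of cycles and bonds, each with at least three edges, along a tree in which cycles and bonds alternate. Here a \emph{bond} is a set of parallel edges. The edges along which the pieces are glued are called \emph{virtual}, and the others \emph{real}.

\begin{lem}\label{lem:structure}
Suppose $A$ is unimodular, is not a direct sum, and has none of $B_1,B_2,B_3$ as a minor. Then $A$ is obtained from a ladder by replacing each vector by a network.
\end{lem}

\begin{proof}
We use induction on the rank, the case of rank $1$ being clear. Suppose all but two vectors $e,e'$ of $A$ lie in a hyperplane. By completeness and unimodularity, $v=e+e'$ lies in this hyperplane, and $v\neq0$ because $A$ is not a direct sum. The contraction of $e'$ is identified with $A'=(A\smallsetminus\{e,e'\})\cup\{v\}$, which satisfies the same hypotheses. We recover $A$ from $A'$ by replacing $v$ by a path of length $2$, possibly in parallel with an arc, and induction applies. So we may assume that there is no such pair.

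If the matroid of $A$ has an $M(K_4)$ minor, then some contraction of rank $3$ is the configuration of a strongly connected directed graph on four pairwise adjacent vertices. Such a graph has a directed $4$-cycle, and this cycle with its two diagonals is $B_2$. Hence $A$ is the configuration of a directed graph assembled from cycles and bonds as above.

By our assumption, each cycle has at most one real edge. So the leaves of the tree are bonds, and each leaf has two opposite real arcs. Consider the part of the graph on one side of a virtual edge. Together with that edge it is $2$-connected, so some cycle passes through both the virtual edge and the doubled edge of a leaf. This part can therefore be contracted onto the two ends of the virtual edge in such a way that both arcs between them appear. A cycle with three virtual edges would thus give the minor $B_1$. So every cycle is a triangle with exactly one real edge.

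Let $z$ be the vector joining the two vertices of a bond. The real edge of an adjacent triangle is $\epsilon z-x$, where $\epsilon=\pm1$ and $x$ is the third edge, suitably oriented. Suppose two adjacent triangles have the same sign, say $\epsilon=1$. Contracting the graph onto their four vertices gives $\pm x$, $z-x$, $\pm y$, $z-y$, and a subset of $\{\pm z\}$. This subset contains $-z$ by completeness, and we obtain $B_3$. Hence a bond meets at most two triangles, and if it meets two, their signs are opposite.

The tree is therefore a path. The vectors $x_1,\dots,x_r$ of its successive bonds form a basis, and their signs can be chosen so that the real edges of the triangles are $x_j-x_{j+1}$. Thus $A$ is a ladder.
\end{proof}

\begin{prop}\label{prop:structure}
Suppose, in addition, that neither $B_4$ nor $B_5$ is a minor of $A$. Then $A$ is obtained from a ladder $L$ by replacing $-x_1$ and $x_r$ by networks and, if $r\geq2$, possibly also
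\begin{enumerate}
\item replacing $x_1$ by a path, provided $x_2,\dots,x_{r-1}\notin L$;
\item replacing $-x_r$ by a path, provided $-x_2,\dots,-x_{r-1}\notin L$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $r\geq2$. By deleting and contracting arcs, any network can be reduced to an arc. A network other than an arc can be reduced to a path of length $2$, and a network other than a path can be reduced to such a path in parallel with an arc.

If the network on a rung is not a path, then contracting the other rungs gives the minor $B_5$, with $z=x_1$ and $x=x_r$. So these networks are paths, and after lengthening the ladder we may assume they are arcs.

Now contract all rungs but the last, so that $x_1,\dots,x_{r-1}$ become one vector $z$, and put $x=x_r$. The networks on those of $x_1,\dots,x_{r-1}$ that belong to $L$ become parallel. Since $B_4$ is not a minor, either they are all arcs, or $x_1$ is the only one of these vectors in $L$ and its network is a path. The symmetry $x_j\mapsto-x_{r+1-j}$ gives the corresponding statement for $-x_2,\dots,-x_r$.
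\end{proof}

To construct weights, we attach a bipartite graph to each ordered pair of classes $c,c'$. Its left vertices are the points of $c$, its right vertices are the points of $c'$, and $(\beta,\beta')$ is an edge if $\beta$, $\beta'-\beta$, and $-\beta'$ all lie in $P$. A system $D$ of representatives for the classes is \emph{linked} if, for all $b,b'\in D$, the left vertex $b$ and the right vertex $b'$ lie in one component $K(b,b')$.

In this case $D\subset\F_A$, and $A$ has a $3$-weight. Indeed, choose a path from $b$ to $b'$ for each pair, and give its edges the values $1,-1,\dots,1$. The sum of either variable over a class is then the indicator function of $D$.

Given a linked system, call $v\in A$ \emph{flexible}, respectively \emph{replaceable}, if for all $b,b'\in D$ with $\<b'-b,v\>\notin\Z$ the following holds.
\begin{itemize}
\item Flexible: some edge $(\beta,\beta')$ of $K(b,b')$ has $\<\beta'-\beta,v\><0$.
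\item Replaceable: some pair of vertices $(\beta,\beta')$, with at least one end in $K(b,b')$, has $-1<\<\beta'-\beta,v\><0$ and satisfies the edge inequalities for all vectors of $A\smallsetminus\{v\}$.
\end{itemize}

\begin{lem}\label{lem:ladder}
For a ladder $L$, the representatives in $[0,1)^r$ are linked, and $-x_1$ and $x_r$ are flexible. If $r\geq2$, then $x_1$ is replaceable when $x_2,\dots,x_{r-1}\notin L$, and $-x_r$ is replaceable when $-x_2,\dots,-x_{r-1}\notin L$.
\end{lem}

\begin{proof}
Let $b,b'$ be representatives, and put $\delta=b'-b$. A \emph{run} is a maximal interval of indices on which $\delta$ is positive, or on which it is negative. Call $j$ a \emph{conflict} if $\delta_j-\delta_{j+1}\geq1$. At a conflict we have $b_j<b_{j+1}$ and $b'_j>b'_{j+1}$, a positive run ends at $j$, and a negative run starts at $j+1$.

Let $I$ be a union of negative runs that follow conflicts. Let $J$ be a union of positive runs, each ending at $r$ or at some $j$ with $b'_j>b'_{j+1}$. Suppose that $J$ lies to the left of $I$, and that every conflict $j$ has $j\in J$ or $j+1\in I$. We claim that $(b-\one_I,b'-\one_J)$ is an edge, where $\one_I$ denotes the indicator vector.

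All coordinates of $b-\one_I$, $\one_J-b'$, and $\delta+\one_I-\one_J$ lie in $(-1,1)$. Compare the values of the rung $x_j-x_{j+1}$ on these points with its values on $b$, $-b'$, and $\delta$. The first is raised only if a run of $I$ starts at $j+1$, and the second only if a run of $J$ ends at $j$. The third is raised only if a run of $I$ ends at $j$ or a run of $J$ starts at $j+1$, and these cannot both happen. In each case a negative value is raised by $1$. At a conflict, the third value is less than $2$ and is lowered by at least $1$. This proves the claim.

Start with $J$ empty and $I$ as large as possible. Go through the conflicts from left to right, each time first adding the positive run to $J$ and then removing the negative run from $I$. Consecutive edges share a vertex, the first contains $b'$, and the last has the form $(b,b'-\one_{J_0})$. So the system is linked.

If $\delta_r<0$, the last edge shows that $x_r$ is flexible. If $\delta_r>0$, we add the run ending at $r$ to $J_0$.

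Now suppose $r\geq2$ and $x_2,\dots,x_{r-1}\notin L$. If $\delta_1<0$, the last edge is the pair required for $x_1$ to be replaceable. If $\delta_1>0$, let $R=\{1,\dots,j\}$ be the first run. When $j=r$ or $b'_j>b'_{j+1}$, we use the edge with $I=\varnothing$ and $J=J_0\cup R$. Otherwise $j$ is not a conflict, and $b_j<b'_j\leq b'_{j+1}\leq b_{j+1}$. Then the pair $(b+\one_R,b'-\one_{J_0})$ violates only inequalities for $x_1,\dots,x_j$, and of these vectors only $x_1$ is in $L$.

The statements for $-x_1$ and $-x_r$ follow from the symmetry $x_j\mapsto-x_{r+1-j}$, acting on pairs by reversing the coordinates and exchanging the two ends.
\end{proof}

\begin{lem}\label{lem:path}
Suppose $A$ has a linked system $D$, and let $A^+$ be obtained by replacing $v\in A$ by a path $e_1,\dots,e_s$, with $s\geq2$.
\begin{enumerate}
\item If $v$ is flexible, then $A^+\cup\{v\}$ has a linked system for which $e_1,\dots,e_s$ are flexible.
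\item If $v$ is replaceable, then $A^+$ has a linked system.
\end{enumerate}
In both cases, flexible vectors that are kept remain flexible, and replaceable vectors other than $v$ remain replaceable.
\end{lem}

\begin{proof}
To lift a point $b$ to the larger dual space is to choose values on $e_1,\dots,e_s$ with sum $\<b,v\>$. Write $|t|$ for the coordinate sum of a vector $t$. Given $b\in D$ and the fractional parts $t\in[0,1)^s$ of these values, the integer $d=|t|-\<b,v\>$ lies between $0$ and the number of nonzero entries of $t$, because $|\<b,v\>|<1$. Subtract $1$ from the first $d$ nonzero entries. This defines a system of representatives whose values on the $e_l$ lie in $(-1,1)$ and depend only on $t$ and $\<b,v\>$.

Fix two new representatives $b,b'$, and let $K$ be the component containing their images. Let $t_1,t_2,t_3$ be the fractional parts of the values of $b$, $b'-b$, $-b'$ on the $e_l$, and put $w=t_1+t_2+t_3\in\Z^s$. For a pair $(\beta,\beta')$ of vertices of the old graph, put $(a_1,a_2,a_3)=(\beta,\beta'-\beta,-\beta')$, and define its \emph{degrees} $d_i=|t_i|-\<a_i,v\>$. They are nonnegative if the pair satisfies the inequalities for $v$. The lifts of the pair that satisfy the inequalities for the $e_l$ have values $t_i-\alpha_i$, where
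\[
\alpha_i\in\Z^s_{\geq0},\qquad|\alpha_i|=d_i,\qquad\alpha_1+\alpha_2+\alpha_3=w.
\]
Define the \emph{fiber} over $\beta$ by $0\leq\alpha_1\leq w$ and $|\alpha_1|=d_1$, and the fiber over $\beta'$ likewise using $\alpha_3$. The points $b$ and $b'$ lie in their fibers.

If a pair has nonnegative degrees, then every point of either fiber extends to such a lift. If moreover $d_2>0$, these lifts connect all points of both fibers. Indeed, when $\alpha_1$ and $\alpha_1'$ differ by moving one unit, $w-\max(\alpha_1,\alpha_1')$ has sum at least $d_3$, so they have a common neighbor. Once one fiber over $K$ lies in a single component, all fibers over $K$ lie in that component. So $b$ and $b'$ are connected if some edge of $K$ has $d_2>0$.

Suppose $d_2=0$ on all edges of $K$, so that $\<a_2,v\>=|t_2|<1$, and $d_1,d_3$ are constant on $K$. If $t_2=0$, then $b$ and $b'$ have the same value on $v$, hence the same values on the $e_l$. A path in $K$ lifts with these values held constant.

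If instead $t_2\neq0$, then $v$ is not flexible, so we are in case (2). When $d_1=0$ or $d_3=0$, all fibers over $K$ are single points, and again a path lifts. Otherwise, the pair given by replaceability has degrees $(d_1-1,1,d_3)$ or $(d_1,1,d_3-1)$. Its lifts are edges for $A^+$, and they connect a fiber over $K$. Thus the new system is linked.

The new component meets every fiber over $K$, so the pairs that witness flexibility, or replaceability of a vector other than $v$, lift to it. Finally, in case (1), suppose the $l$th entry of $t_2$ is nonzero. Then $w_l\geq1$, and some edge of $K$ has $d_2>0$. This edge has a lift in which the $l$th entry of $\alpha_2$ is positive, so $e_l$ is flexible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m=3}]
Necessity follows from Lemma~\ref{lem:operations} and Propositions~\ref{prop:unimodular} and~\ref{prop:obstructions}.

For sufficiency, we may assume by Lemma~\ref{lem:operations} that $A=\Sigma(1)$ is not a direct sum, so that it is described by Proposition~\ref{prop:structure}. Start with the linked system of Lemma~\ref{lem:ladder}, and use Lemma~\ref{lem:path}(2) to replace $x_1$ and $-x_r$ by paths where required. Then build the networks on the flexible vectors $-x_1$ and $x_r$ recursively, using Lemma~\ref{lem:path}(1). For a series composition, attach a path of length $2$ and continue with its two flexible vectors. For a parallel composition, treat the two parts in turn. The result is a configuration that has a linked system and contains $A$, in the same lattice. Its $3$-weight is a $3$-weight for $A$.
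\end{proof}

\end{document}
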